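\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RCA}{\mathsf{RCA_0}}
\newcommand{\WKLo}{\mathsf{WKL_0}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\IS}{\mathrm{I}\Sigma^0_2}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\posarrow}{\xrightarrow{+}}
\newcommand{\negarrow}{\xrightarrow{-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofclaim}{\begin{trivlist}\item[]\emph{Proof.}}{\hfill$\Diamond$\end{trivlist}}

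\title{The reverse mathematics of Sharkovsky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharkovsky's theorem orders the positive integers so that a continuous map of the interval with a cycle of length $m$ has cycles of all lengths that come after $m$. Friedman, Simpson and Yu proved it in $\WKLo$ in 1993, and it remained undecided whether $\RCA$ suffices. We show that it does not. Over $\RCA$, the theorem is equivalent to the disjunction of weak K\"onig's lemma and $\Sigma^0_2$ induction, even for maps of bounded variation. We also identify the instances responsible. $\RCA$ proves that period $m$ forces a later period $n$ unless $n$ is a power of two dividing $4m$. In the remaining cases the implication holds exactly when any $n$ continuous maps can be applied to a point in succession. In particular, $\RCA$ proves that period three implies all periods.
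\end{abstract}

\tableofcontents

\section{Introduction}

Reverse mathematics asks which axioms a given theorem needs. For a theorem about a continuous function on $[0,1]$, the answer often comes down to compactness. The intermediate value theorem holds in the base system $\RCA$, whereas the boundedness of continuous functions requires weak K\"onig's lemma $\WKL$; see \cite[Sections II.6 and IV.2]{Simpson}. Theorems of dynamics raise a second issue. They speak about iterates, and forming an iterate takes induction.

The aim of this paper is to find the exact strength of the best known theorem of one-dimensional dynamics. Compactness and induction turn out to be interchangeable in its proof, and one of the two is indispensable.

\subsection{The axiomatic strength of Sharkovsky's theorem}

The Sharkovsky ordering of the positive integers is
\[
3\rhd5\rhd7\rhd\cdots\rhd2\cdot3\rhd2\cdot5\rhd\cdots\rhd4\cdot3\rhd4\cdot5\rhd\cdots\rhd8\rhd4\rhd2\rhd1 .
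\]
Sharkovsky \cite{Sharkovsky} proved in 1964 that if a continuous map $f\colon[0,1]\to[0,1]$ has a cycle of length $m$ and $m\rhd n$, then $f$ has a cycle of length $n$. The case $m=3$ was found again by Li and Yorke \cite{LiYorke}.

Friedman, Simpson and Yu \cite{FSY} proved the theorem in $\WKLo$, and in $\RCA$ under an additional assumption. They also discovered an obstacle to the usual proof. The statement that every continuous self-map of $[0,1]$ has an $n$-fold iterate for every $n$ is equivalent to $\WKL\vee\IS$, where $\IS$ is the scheme of $\Sigma^0_2$ induction. This does not determine the strength of Sharkovsky's theorem, which asks for a single finite orbit rather than a total iterate. We know of no later work that decides whether $\RCA$ proves the theorem.

We show in Theorem~\ref{thm:main} that Sharkovsky's theorem is equivalent to $\WKL\vee\IS$ over $\RCA$. So it is true in every $\omega$-model of $\RCA$, and yet not provable in $\RCA$. We claim no novelty for the upper bound, which is included for completeness. The reversal needs only the instances ``period $2^{k+1}$ implies period $2^k$'', and only for maps of bounded variation.

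The construction behind the reversal adapts an idea of Nies, Triplett and Yokoyama \cite[Sections 3 and 4.2]{NTY}, which builds on work of Greenberg, Miller, Nies and Slaman (see \cite{GMN}). To derive $\WKL$ from the Jordan decomposition theorem, they put polygonal teeth on dyadic intervals supplied by an infinite tree without paths. An enumeration dictates how much variation each interval receives. The total variation is then bounded, although no rate of convergence for it is at hand. We nest such teeth inside one another, and let a failure of $\Pi^0_2$ induction dictate their heights. This gives finitely many maps, each of variation at most $2$, that cannot be applied in succession to a certain point. For continuous maps in general such a phenomenon goes back to \cite{FSY}. We then hide these maps along a cycle of a polygonal map. A plateau forces every cycle of the same length to pass through the bad point, so no such cycle exists.

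\subsection{The instances that need no further axioms}

One might expect that the same trick can remove a cycle of any large length. In fact most of Sharkovsky's theorem survives in $\RCA$. For $m\rhd n$, call the pair $(m,n)$ \emph{exceptional} if $n$ is a power of two that divides $4m$. (We count $1$ as a power of two.) Theorem~\ref{thm:positive} shows within $\RCA$ that period $m$ forces period $n$ for every pair that is not exceptional. Theorem~\ref{thm:local} shows that this is sharp: for an exceptional pair, the implication is equivalent to the existence of orbits for all sequences of $n$ maps.

The dividing line is orientation. The classical proof finds a loop of intervals, each mapped across the next, and applies the intermediate value theorem to $f^n$. We show that if the loop preserves orientation, then the periodic orbit can be located by pulling rational intervals back, without evaluating $f^n$ anywhere. So the induction needed for a limit object is traded for induction on finite objects, as in the treatment of $\Sigma^0_2$ bounding in \cite[Section 6.1]{NTY}. Our loops come from the argument of \v Stefan \cite{Stefan} in the form given by Burns and Hasselblatt \cite{BH}. What we add to that argument is a choice of loops with the right orientation.

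\section{Preliminaries}

\subsubsection*{Conventions}
Reals and continuous functions are coded as in \cite[Sections II.4 and II.6]{Simpson}. A \emph{map} is a continuous function; no modulus of uniform continuity is assumed. Strict inequalities between reals, or values of maps, are $\Sigma^0_1$. Weak inequalities and equalities are $\Pi^0_1$. A map $f$ has \emph{variation at most} $v$ if $\sum_i|f(t_{i+1})-f(t_i)|\le v$ for every finite increasing sequence $(t_i)$ in its domain. It is of \emph{bounded variation} if there is such a $v$.

Within $\RCA$ we freely use $\Sigma^0_1$ and $\Pi^0_1$ induction, $\Sigma^0_1$ bounding, and the intermediate value theorem \cite[Theorem II.6.6]{Simpson}. We also use dependent choice for $\Sigma^0_1$ relations on numbers, which follows by primitive recursion and minimization. Recall that $\IS$ is equivalent to $\Pi^0_2$ induction.

\subsubsection*{Cycles}
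An \emph{$n$-cycle} of a map $f$ is a sequence $y_0,\dots,y_{n-1}$ of pairwise distinct reals such that $f(y_i)=y_{i+1}$ for all $i$, with indices taken modulo $n$. Let $\Sh(m,n)$ say that every map $f\colon[0,1]\to[0,1]$ with an $m$-cycle has an $n$-cycle. \emph{Sharkovsky's theorem} is the statement that $\Sh(m,n)$ holds whenever $m\rhd n$. We will use two evident properties of the ordering: $2m\rhd2n$ is equivalent to $m\rhd n$; and if $m\rhd n$ with $n>1$ odd, then $m$ is odd and $m<n$.

\subsubsection*{Systems and their orbits}
A \emph{system of length $n$} is a sequence $f_0,\dots,f_{n-1}$ of maps from $[0,1]$ to $[0,1]$. An \emph{orbit} of the system is a sequence of reals $x_0,\dots,x_n$ with $x_{i+1}=f_i(x_i)$ for $i<n$. It \emph{starts at} $x_0$, and it is \emph{closed} if $x_n=x_0$. Let $\Orb(n)$ say that every system of length $n$ has an orbit starting at each point of $[0,1]$.

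\begin{lemma}[$\RCA$]\label{lem:orb}\mbox{}
\begin{enumerate}
\item[(i)] $\Orb(1)$ holds, and $\Orb(n)$ implies $\Orb(k)$ for all $k\le2n$.
\item[(ii)] A system that has an orbit starting at each point has a closed orbit.
\item[(iii)] Each of $\WKL$ and $\IS$ implies $\forall n\,\Orb(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend the system by identity maps to length $2n$ and apply $\Orb(n)$ twice.

Given a system, we have codes for possibly partial continuous functions $F_i=f_{i-1}\circ\dots\circ f_0$, uniformly in $i\le n$. The code of $F_i$ records that $B_0$ is mapped into $B_i$ whenever there are rational open intervals $B_0,\dots,B_i$ such that, for each $j<i$, the code of $f_j$ certifies that $B_j$ is mapped into $B_{j+1}$.

(ii) Let $x_0,\dots,x_n$ be an orbit and let $B_n\ni x_n$. By $\Sigma^0_1$ induction we can choose such intervals $B_j\ni x_j$ for $j=n-1,\dots,0$. Hence $F_n(x_0)$ is defined and equals $x_n$. So under the hypothesis $F_n$ is total, and it has a fixed point by the intermediate value theorem. The orbit starting there is closed.

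(iii) Fix $x\in[0,1]$. The formula $x\in\dom F_i$ is $\Pi^0_2$. If it holds and $i<n$, then $F_{i+1}(x)$ is defined and equals $f_i(F_i(x))$. So $\IS$ shows that $(F_i(x))_{i\le n}$ is an orbit. Under $\WKL$, Brouwer's fixed point theorem holds for cubes of every dimension \cite[Section IV.7]{Simpson}. A fixed point of
\[
(x_0,\dots,x_n)\mapsto(x,f_0(x_0),\dots,f_{n-1}(x_{n-1}))
\]
is an orbit starting at $x$.
\end{proof}

\section{Closed orbits within $\RCA$}

In this section we fix a system $f_0,\dots,f_{n-1}$ with $n\ge1$, and find orbits without assuming $\Orb(n)$.

\begin{definition}
A \emph{chain} is a sequence of rational intervals $[a_i,b_i]\subseteq[0,1]$, for $i\le n$, such that $a_i<b_i$ and
\[
f_i(a_i)<a_{i+1},\qquad f_i(b_i)>b_{i+1}\qquad(i<n).
\]
It is \emph{closed} if its first and last intervals are equal. A \emph{subchain} is a chain whose intervals are included in the corresponding intervals of the given one. An orbit \emph{lies in} the chain if $x_i\in[a_i,b_i]$ for all $i$.
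\end{definition}

A chain is coded by a number, and being a chain is $\Sigma^0_1$. Suppose that we have a sequence of chains, each a subchain of the previous one, whose intervals shrink to points $x_0,\dots,x_n$ at a known rate. By continuity, the first inequality in the definition gives $f_i(x_i)\le x_{i+1}$, and the second gives $f_i(x_i)\ge x_{i+1}$. So these points form an orbit. We say that the chains \emph{converge} to this orbit.

\begin{lemma}[$\RCA$]\label{lem:chain}
Every chain has a sequence of subchains that converges to an orbit.
\end{lemma}

\begin{proof}
We first split a given chain $([a_i,b_i])_{i\le n}$ in two. Choose rationals $a_n<c_n<d_n<b_n$. Suppose that $a_{i+1}<c_{i+1}<d_{i+1}<b_{i+1}$ have been chosen. By the intermediate value theorem, $f_i$ takes a value in $(c_{i+1},d_{i+1})$ at some point of $(a_i,b_i)$. Near that point there are rationals $a_i<c_i<d_i<b_i$ with
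\[
f_i(c_i)>c_{i+1},\qquad f_i(d_i)<d_{i+1}.
\]
These conditions are $\Sigma^0_1$, so by $\Sigma^0_1$ induction we can continue down to $i=0$. Now $([a_i,c_i])_{i\le n}$ and $([d_i,b_i])_{i\le n}$ are subchains, and they are disjoint at every index.

It follows that for each $j\le n$, every chain has a subchain whose $j$-th interval is at most half as long. Apply dependent choice, letting $j$ run through $0,\dots,n$ repeatedly.
\end{proof}

The next proof begins with a case distinction similar to the one in the usual proof of the intermediate value theorem in $\RCA$.

\begin{proposition}[$\RCA$]\label{prop:closed}
In every closed chain there lies a closed orbit.
\end{proposition}

\begin{proof}
Assume that no closed orbit lies in the given closed chain.

\begin{claim}
Let $([a_i,b_i])_{i\le n}$ be a closed subchain of the given chain, and let $j<n$. Then it has a closed subchain whose $j$-th interval is at most $2/3$ as long.
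\end{claim}

\begin{proofclaim}
Closed chains and closed orbits are preserved by a cyclic renumbering of the system, so we may suppose that $j=0$. Let $[c,d]$ be the middle third of $[a_0,b_0]=[a_n,b_n]$. If we replace the last interval by $[c,d]$ and keep the others, we still have a chain. By Lemma~\ref{lem:chain} it has subchains converging to an orbit $x_0,\dots,x_n$. Our assumption gives $x_0\ne x_n$. Hence one of these subchains, say $([u_i,v_i])_{i\le n}$, has disjoint first and last intervals.

If $v_0<u_n$, then $f_{n-1}(v_{n-1})>v_n>v_0$. So the intervals $[a_i,v_i]$ for $i<n$, followed by $[a_0,v_0]$, form a closed chain, and $v_0<d$.

If $v_n<u_0$, then $f_{n-1}(u_{n-1})<u_n<u_0$. So the intervals $[u_i,b_i]$ for $i<n$, followed by $[u_0,b_0]$, form a closed chain, and $u_0>c$.
\end{proofclaim}

By the claim and dependent choice, there is a sequence of closed subchains that converges to an orbit. This orbit is closed, contrary to the assumption.
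\end{proof}

\section{Cycles forced by a given cycle}

\subsection{Signed loops of a cyclic permutation}

Let $\pi$ be a cyclic permutation of a finite linearly ordered set $O$. In this subsection an \emph{interval} is a set $[x,y]$ with $x<y$ in $O$. Two intervals \emph{overlap} if they share more than an endpoint. We draw signed arrows between intervals as follows:
\begin{align*}
[x,y]\posarrow[x',y']&\quad\text{if }\pi(x)\le x'\text{ and }y'\le\pi(y),\\
[x,y]\negarrow[x',y']&\quad\text{if }\pi(y)\le x'\text{ and }y'\le\pi(x).
\end{align*}
A positive arrow \emph{matches} $x$ with $x'$ and $y$ with $y'$. A negative arrow matches $x$ with $y'$ and $y$ with $x'$.

A \emph{loop of length $n$} is a sequence of arrows $J_0\to J_1\to\dots\to J_n=J_0$. Its \emph{sign} is the product of the signs of the arrows. Starting at an endpoint $e_0$ of $J_0$ and following the matchings, we obtain a \emph{thread} $e_0,\dots,e_n$. Each loop has two threads. We have $e_n=e_0$ if and only if the loop is positive. A thread is \emph{exact} if $\pi(e_i)=e_{i+1}$ for all $i<n$.

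\begin{definition}\label{def:adm}
A loop of length $n$ is \emph{admissible} if
\begin{itemize}
\item[(a)] for each $d$ with $0<d<n$, there is $i$ such that $J_i$ and $J_{i+d}$ do not overlap (indices modulo $n$), and
\item[(b)] in case the loop is positive, neither of its threads is exact.
\end{itemize}
\end{definition}

\begin{proposition}[$\RCA$]\label{prop:loops}
Let $|O|=m$ and $m\rhd n$. Then $\pi$ has an admissible loop of length $n$, which is positive unless $(m,n)$ is exceptional.
\end{proposition}

\begin{proof}
We use induction on $n$. There are only finitely many loops of a given length, so the statement is $\Pi^0_1$.

Note that $m\ge2$. Let $p$ be the largest point with $\pi(p)>p$, and let $q$ be the next point of $O$. Then $\pi(p)\ge q$ and $\pi(q)\le p$, so $[p,q]\negarrow[p,q]$. This settles the case $n=1$, which is exceptional. Suppose now that $n>1$.

The two \emph{sides} of $O$ are $L=\{x:x\le p\}$ and $R=\{x:x\ge q\}$. A point $x$ \emph{switches} if $x$ and $\pi(x)$ are on different sides. Both $p$ and $q$ switch.

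\smallskip\noindent\textbf{Case 1.} Every point switches.

Then $m$ is even, $|L|=m/2$, and $\pi^2$ is a cyclic permutation of $L$. Also $n$ is even and $m/2\rhd n/2$. Take a loop $J_0\to\dots\to J_{n/2}$ for $\pi^2$ on $L$ as given by the inductive hypothesis. Let $J_i'\subseteq R$ be the interval whose endpoints are the $\pi$-images of the endpoints of $J_i$. For $\pi$ we have arrows $J_i\to J_i'\to J_{i+1}$, and together they match endpoints in the same way as the given arrow $J_i\to J_{i+1}$. So we obtain a loop of length $n$ with the same sign.

Condition (a) holds for odd $d$ because $L$ and $R$ are disjoint, and for even $d$ by the inductive hypothesis. An exact thread of the new loop would restrict to an exact thread of the old one, so (b) holds. Finally, if $(m/2,n/2)$ is exceptional then so is $(m,n)$.

\smallskip\noindent\textbf{Case 2.} Some point does not switch.

In this case $m\ge3$. Write $x\preceq y$ if $x,y$ are on the same side and $x$ is at least as close to $\{p,q\}$ as $y$. Take a shortest sequence $z_0,\dots,z_k$ such that
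\begin{itemize}
\item $z_0\in\{p,q\}$,
\item $z_i$ switches and $z_{i+1}\preceq\pi(z_i)$ for each $i<k$, and
\item $z_k$ does not switch.
\end{itemize}
Such sequences exist: follow $p$ under $\pi$ up to the first point that does not switch. Clearly $k\ge1$. Let $z_{-1}$ be the member of $\{p,q\}$ other than $z_0$. Then $z_0\preceq\pi(z_{-1})$, and $z_{-1},\dots,z_k$ lie on alternating sides.

By minimality these $k+2$ points are distinct, so $k+1<m$. Furthermore
\begin{equation}\label{eq:spiral}
z_i\prec z_{i+2}\qquad(-1\le i\le k-2).
\end{equation}
For $i\le0$ this holds because $z_i\in\{p,q\}$. For $i\ge1$, if $z_{i+2}\preceq z_i$ then $z_{i+2}\preceq\pi(z_{i-1})$, and we could delete $z_i$ and $z_{i+1}$.

For $0\le i<k$, let $K_i=[p,z_i]$ if $z_i\in R$, and $K_i=[z_i,q]$ if $z_i\in L$. Thus $K_0=[p,q]$. Let $E$ be the interval with endpoints $z_{k-2}$ and $z_k$. The rest of the argument is symmetric in the two sides, so suppose that $z_{k-1}\in R$. Then $E=[z_k,z_{k-2}]\subseteq L$. By \eqref{eq:spiral}, every $K_i$ is included in $[z_{k-2},z_{k-1}]$. Hence no $K_i$ overlaps $E$ or contains $z_k$.

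Since $p$ and $q$ switch and $z_{i+1}\preceq\pi(z_i)$, we have
\[
K_0\negarrow K_0,\qquad K_0\negarrow K_1\negarrow\cdots\negarrow K_{k-1}\negarrow E.
\]
Since $\pi(z_k)\le p$ and $\pi(z_{k-2})\ge z_{k-1}$, we also have
\[
E\posarrow K_i\qquad\text{if $i=0$ or $i\equiv k-1\pmod 2$}.
\]
Call a loop made of these arrows a \emph{petal} if it begins and ends at $E$ and does not visit $E$ in between. The petal $E\to K_i\to\dots\to K_{k-1}\to E$ has length $k-i+1$. This gives all even lengths up to $k+1$. Entering at $K_0$ and repeating the arrow $K_0\to K_0$ gives all lengths from $k+1$ on. Each petal has exactly one positive arrow, so a petal of length $\ell$ has sign $(-1)^{\ell-1}$.

We choose the loop as follows.
\begin{itemize}
\item If $n$ is odd, then $n>m$. Take a petal of length $n$, which is positive.
\item If $n$ is even and $n\ge6$, take a petal of length $2$ followed by a petal of length $n-2$. This loop is positive.
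\item If $n$ is $2$ or $4$, take a petal of length $n$. It is negative, and $(m,n)$ is exceptional.
\end{itemize}
The set of positions at which the loop visits $E$ is either $\{0\}$, or $\{0,2\}$ with $n\ge6$. It is not invariant under a nonzero shift modulo $n$, so (a) holds.

For (b), suppose that the loop is positive and has an exact thread. The only arrow into $E$ that we use comes from $K_{k-1}=[p,z_{k-1}]$. It matches $p$ with $z_{k-2}$, but $\pi(p)\ne z_{k-2}$ because $p$ switches. So the thread is at $z_k$ on each visit to $E$, including the visit at position $0$, as $e_0=e_n$. It is not at $z_k$ at any other time. Since $\pi$ is cyclic, every petal of the loop must then have length $m$. But the loop has a petal of length $n>m$ or a petal of length $2<m$.
\end{proof}

\subsection{From loops to cycles}

\begin{theorem}[$\RCA$]\label{thm:positive}
Let $m\rhd n$. If $(m,n)$ is not exceptional, or if $\Orb(n)$ holds, then $\Sh(m,n)$ holds.
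\end{theorem}

\begin{proof}
Let $O$ be an $m$-cycle of $f$. Its points are distinct, so we can determine their order and the permutation $\pi$ that $f$ induces on them. Take the loop $J_0\to\dots\to J_n$ given by Proposition~\ref{prop:loops}, with threads $(e_i)$ and $(e_i')$. From now on we view the $J_i$ as intervals of reals.

For $i<n$ let $\alpha_i$ be the affine bijection of $\R$ with $\alpha_i(0)=e_i$ and $\alpha_i(1)=e_i'$. Let $\alpha_n=\alpha_0$. Define a system by
\[
f_i(x)=\max\{0,\min\{1,\alpha_{i+1}^{-1}(f(\alpha_i(x)))\}\}.
\]
If the loop is positive, then every $f_i$ fixes $0$ and $1$. If it is negative, the same is true except that $f_{n-1}$ interchanges $0$ and $1$.

It suffices to find a closed orbit $x_0,\dots,x_n$ of this system inside $(0,1)$. For then the truncation has no effect, so the points $y_i=\alpha_i(x_i)$ satisfy $f(y_i)=y_{i+1}$ and $y_n=y_0$. Each $y_i$ is interior to $J_i$. If $y_j=y_{j+d}$ for some $j$ and $0<d<n$, then $\Pi^0_1$ induction gives $y_i=y_{i+d}$ for all $i$ modulo $n$. This contradicts Definition~\ref{def:adm}(a). So the $y_i$ form an $n$-cycle.

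\smallskip\noindent\textbf{Case 1.} The loop is positive.

As the thread $(e_i)$ is not exact, there is $j<n$ with $\alpha_{j+1}^{-1}(f(e_j))<0$. Hence $f_j$ vanishes near $0$. Choose a rational $a_j\in(0,1/2)$ with $f_j(a_j)=0$. Go backwards around the loop from $j$, and choose for each of the other $n-1$ indices a rational $a_i\in(0,1/2)$ with $f_i(a_i)<a_{i+1}$. This is possible by $\Sigma^0_1$ induction, because $f_i(0)=0$ and $f_i$ is continuous. Now $f_i(a_i)<a_{i+1}$ for all $i$ modulo $n$, including $i=j$.

In the same way the other thread yields rationals $b_i\in(1/2,1)$ with $f_i(b_i)>b_{i+1}$ for all $i$ modulo $n$. The intervals $[a_i,b_i]$ form a closed chain inside $(0,1)$, and Proposition~\ref{prop:closed} applies.

\smallskip\noindent\textbf{Case 2.} The loop is negative.

Then $(m,n)$ is exceptional, so $\Orb(n)$ holds. By Lemma~\ref{lem:orb}(ii) there is a closed orbit. If one of its points is in $\{0,1\}$, then by $\Pi^0_1$ induction so are all later ones. In particular $x_0=x_n\in\{0,1\}$. But then $x_n=1-x_0$, which is impossible.
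\end{proof}

\begin{corollary}[$\RCA$]\label{cor:three}
If $m$ is odd and $m\rhd n$, then $\Sh(m,n)$ holds. In particular, a map with a $3$-cycle has cycles of all lengths.
\end{corollary}

\begin{proof}
The pair $(m,n)$ is exceptional only for $n\in\{1,2,4\}$, and $\Orb(4)$ holds by Lemma~\ref{lem:orb}(i).
\end{proof}

\section{A map of bounded variation with a missing cycle}

\subsection{A system with a missing orbit}

For a binary string $\sigma$, let $I_\sigma$ be the interval $[0.\sigma,\,0.\sigma+2^{-|\sigma|}]$. We will build closed sets $C_0,\dots,C_N$ such that the nonemptiness of $C_i$ is a counterexample to induction. The $i$-th map will send $C_i$ into $C_{i+1}$. An orbit would then turn this counterexample into a counterexample to $\Pi^0_1$ induction.

\begin{proposition}[$\RCA$]\label{prop:noorbit}
Suppose that $\WKL$ and $\IS$ both fail. Then there are a system of maps of variation at most $2$ and a point $z\in[0,1]$ such that no orbit of the system starts at $z$.
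\end{proposition}

\begin{proof}
Let $T\subseteq2^{<\mathbb N}$ be an infinite tree without a path, and let $\tau_\ell$ be its leftmost string of length $\ell$.

Every $\Pi^0_2$ formula in a variable $i$ is equivalent to ``$B_i$ is infinite'' for some sequence of sets $B_i$ of positive integers. Since $\Pi^0_2$ induction fails, we can choose such a sequence and a number $N$ so that $B_0$ is infinite, $B_{i+1}$ is infinite whenever $B_i$ is, and $B_N$ is finite.

We thin these sets out to make them nested. Let $A_0=B_0$. Put $s$ into $A_{i+1}$ if $s\in A_i$ and $B_{i+1}$ meets $(t,s]$, where $t$ is the largest element of $A_{i+1}\cup\{0\}$ below $s$. This is a primitive recursion. The set $A_{i+1}$ is infinite exactly if both $A_i$ and $B_{i+1}$ are. Therefore:
\begin{equation}\label{eq:cut}
\begin{gathered}
A_{i+1}\subseteq A_i,\qquad A_0\text{ is infinite},\qquad A_N\text{ is finite},\\
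\text{if $A_i$ is infinite then so is $A_{i+1}$}.
\end{gathered}
\end{equation}

For $i\le N$ define strings $\rho_{i,s}$ as follows. Let $\rho_{i,0}$ be empty. For $s\ge1$ let
\[
\rho_{i,s}=\begin{cases}\rho_{i,s-1}{}^\frown\tau_{s-|\rho_{i,s-1}|}&\text{if }s\in A_i,\\ \rho_{i,s-1}&\text{otherwise.}\end{cases}
\]
Put
\[
C_{i,s}=\bigcup\{I_{\rho_{i,s}{}^\frown\tau}:\tau\in T\text{ and }|\rho_{i,s}|+|\tau|=s\}.
\]
So we follow a copy of $T$ above $\rho_{i,s}$, and start a new copy whenever an element of $A_i$ appears. Each $C_{i,s}$ is a nonempty finite union of closed intervals. We have $C_{i,0}=[0,1]$ and $C_{i,s+1}\subseteq C_{i,s}$. If $s\in A_i$, then $|\rho_{i,s}|=s$ and $C_{i,s}$ is the single interval $I_{\rho_{i,s}}$. We write $x\in C_i$ for the $\Pi^0_1$ formula $\forall s\,(x\in C_{i,s})$.

\begin{claim}\label{cl:nonempty}
There is a real in $C_i$ if and only if $A_i$ is infinite.
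\end{claim}

\begin{proofclaim}
If $A_i$ is infinite, then $\bigcup_s\rho_{i,s}$ is the binary expansion of a real in $C_i$. If $A_i$ is finite, then $\rho_{i,s}$ has a final value $\rho$. Rescale $I_\rho$ to $[0,1]$. A real in $C_i$ becomes a real that lies, for each $\ell$, in some $I_\tau$ with $\tau\in T$ and $|\tau|=\ell$. One of its at most two binary expansions is then a path of $T$, a contradiction.
\end{proofclaim}

Fix $i<N$. Write $r_s=0.\rho_{i+1,s}$ and $w_s=2^{-|\rho_{i+1,s}|}$. The intervals $[r_s,r_s+w_s]$ are nested, and the first one is $[0,1]$. On $[0,1]$ define polygonal functions
\[
\beta_s(x)=\max\{0,\,1-2^s\dist(x,C_{i,s})\}
\]
and
\[
P_s=\sum_{t=1}^s(r_t-r_{t-1})\beta_t,\qquad Q_s=P_s+w_s\beta_s .
\]
We have $0\le\beta_{s+1}\le\beta_s$ and $r_{s+1}-r_s+w_{s+1}\le w_s$. Hence
\[
0=P_0\le P_s\le P_{s+1}\le Q_{s+1}\le Q_s\le Q_0=1 .
\]

\begin{claim}\label{cl:total}
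For each $x\in[0,1]$, the gap $Q_s(x)-P_s(x)=w_s\beta_s(x)$ tends to $0$.
\end{claim}

\begin{proofclaim}
If $x\notin C_i$, then $x$ has positive distance from some $C_{i,t}$, so $\beta_s(x)=0$ for large $s$. If $x\in C_i$, then $A_i$ is infinite by Claim~\ref{cl:nonempty}. So $A_{i+1}$ is infinite by \eqref{eq:cut}, and $w_s$ tends to $0$.
\end{proofclaim}

Let $f_i$ be the continuous function whose code records that a rational interval $B$ is mapped into a rational interval $B'$ whenever $[\inf_BP_s,\sup_BQ_s]\subseteq B'$ for some $s$. These codes are obtained uniformly in $i$. By Claim~\ref{cl:total}, $f_i$ is total, and $P_s\le f_i\le Q_s$ for all $s$.

To bound the variation, note that $r_t\ne r_{t-1}$ only if $t\in A_{i+1}$. In that case $t\in A_i$, so $C_{i,t}$ is one interval and $\beta_t$ is a single tooth of variation at most $2$. Thus $P_s$ has variation at most $2r_s\le2$. On any finite set of points $P_s$ converges to $f_i$, so $f_i$ has variation at most $2$.

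If $x\in C_i$, then $\beta_s(x)=1$ for all $s$. So $f_i(x)\in[r_s,r_s+w_s]$ for all $s$. For the infinitely many $s\in A_{i+1}$ this interval is $C_{i+1,s}$. Hence $f_i(x)\in C_{i+1}$.

Finally, take $z\in C_0$. If $x_0,\dots,x_N$ were an orbit of $f_0,\dots,f_{N-1}$ starting at $z$, then $\Pi^0_1$ induction would give $x_N\in C_N$. This contradicts Claim~\ref{cl:nonempty}, since $A_N$ is finite.
\end{proof}

\subsection{Removing a cycle}

We now turn a missing orbit into a missing cycle. We start from a polygonal map with a $3$-cycle and exactly one $4$-cycle, and insert the given system near the $4$-cycle. The resulting maps are then assembled into one map by the familiar period doubling construction.

\begin{proposition}[$\RCA$]\label{prop:remove}
Let $r=2^k\ge4$. Suppose that a system $u_1,\dots,u_{r-2}$ has no orbit starting at $z$. Then there is a map $f\colon[0,1]\to[0,1]$ that has a $3r$-cycle and no $4r$-cycle. If the variations of the $u_j$ have a common bound, then $f$ is of bounded variation.
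\end{proposition}

\begin{proof}
Let $X=[-8,28]$, and define $g\colon X\to X$ by
\[
g(x)=\begin{cases}x+18&\text{if }x\le10,\\48-2x&\text{if }x\ge10.\end{cases}
\]
This map has the $3$-cycle $-8,10,28$. For $|\xi|\le1$ it acts by
\begin{equation}\label{eq:four}
\xi\mapsto18+\xi\mapsto12-2\xi\mapsto24+4\xi\mapsto-8\xi .
\end{equation}

\begin{claim}\label{cl:four}
Every $4$-cycle of $g$ contains $0$.
\end{claim}

\begin{proofclaim}
A $4$-cycle avoids $10$, and a point below $10$ is mapped to a point that is at least $10$. So the cycle has at most two points below $10$, and they are not consecutive. If it has none, then $g^4(x)-16=16(x-16)$ on the cycle, which forces the fixed point $16$. If it has two, then each of them satisfies $x=g^4(x)=4x-12$, so both equal $4$. Hence it has exactly one point $x$ below $10$, and $x=g^4(x)=-8x$.
\end{proofclaim}

Identify $[0,1]$ affinely with $W=[-1/32,1/32]$, so that $z\in W$ and $u_j\colon W\to W$. Define maps $h_0,\dots,h_{r-1}\colon X\to X$ as follows. Let $h_{r-1}=g$. For $j<r-1$, let $h_j$ be the identity outside $(-1,1)$. Put
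\[
h_0=z\ \text{ on }[-1/2,1/2],\qquad h_j=u_j\ \text{ on }W\quad(1\le j\le r-2),
\]
and interpolate linearly on the two remaining pieces of $[-1,1]$. For $j<r-1$, the map $h_j$ sends each of the intervals $[-1,1]$, $[-1/32,1]$ and $[-1,1/32]$ into itself.

\begin{claim}\label{cl:none}
There is no sequence $x_0,\dots,x_{4r}=x_0$ with $x_{i+1}=h_{i\bmod r}(x_i)$ such that $x_0,x_r,x_{2r},x_{3r}$ are distinct.
\end{claim}

\begin{proofclaim}
Suppose there is one. All inductions along the sequence below are for $\Pi^0_1$ formulas. If $x_{\ell r}\notin[-1,1]$, then $x_{\ell r}$ is fixed by $h_0,\dots,h_{r-2}$, so $x_{(\ell+1)r}=g(x_{\ell r})$. By Claim~\ref{cl:four}, this cannot be the case for all $\ell<4$. After a cyclic shift by a multiple of $r$, we may therefore assume that $x_0\in[-1,1]$. Then $\xi=x_{r-1}$ lies in $[-1,1]$. The three middle points in \eqref{eq:four} lie outside $[-1,1]$, so
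\[
x_0=x_{4r}=-8\xi .
\]
If $x_0>1/2$, then $\xi\ge-1/32$, and so $x_0\le1/4$. Similarly $x_0<-1/2$ is impossible. Thus $|x_0|\le1/2$, and $x_1=z$. But then $x_1,\dots,x_{r-1}$ stay in $W$ and form an orbit of $u_1,\dots,u_{r-2}$ starting at $z$.
\end{proofclaim}

We number the intervals of the first $k$ stages of the middle thirds construction. Let $D^0_0=[0,1]$. For $\ell<k$ and $j<2^\ell$, let $D^{\ell+1}_j$ and $D^{\ell+1}_{j+2^\ell}$ be the closed left and right thirds of $D^\ell_j$, and let $G^\ell_j$ be its open middle third. Read the lower index of $D^\ell_j$ and $G^\ell_j$ modulo $2^\ell$. Then $D^k_{j'}\subseteq D^\ell_j$ if and only if $j'\equiv j\pmod{2^\ell}$.

Identify each $D^k_j$ with $X$ by an increasing affine map. For $j<r$, let $f$ send $D^k_j$ into $D^k_{j+1}$ by $h_j$. Let $f$ be linear on the closure of each gap $G^\ell_j$. Then $f$ is continuous. It consists of $r$ rescaled maps $h_j$ and $r-1$ linear pieces, which gives the assertion about variation. The copies of $-8$, $10$ and $28$ form a $3r$-cycle of $f$.

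For every $\ell\le k$, the map $f$ sends $D^\ell_j$ into $D^\ell_{j+1}$. This is clear on the intervals $D^k_{j'}\subseteq D^\ell_j$, and it follows on the gaps between them by linearity. So a cycle of $f$ either lies within $D^\ell=\bigcup_jD^\ell_j$ or is disjoint from $D^\ell$.

Suppose that $y_0,\dots,y_{4r-1}$ is a $4r$-cycle of $f$. By Claim~\ref{cl:none} it does not lie within $D^k$. Take the least $\ell<k$ with $y_0\notin D^{\ell+1}$; this condition is $\Sigma^0_1$. The cycle lies in $D^\ell\setminus D^{\ell+1}$, so it runs through the gaps $G^\ell_j$ in cyclic order. On each of these gaps $f$ is affine with rational coefficients. Hence the points $y_0,y_{2^\ell},y_{2\cdot2^\ell},\dots$ form a cycle of a single affine map, of length $4r/2^\ell\ge8$. But an affine map of $\R$ has no cycles of length greater than $2$.
\end{proof}

\section{The strength of Sharkovsky's theorem}

We first determine which individual instances hold in a given model.

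\begin{theorem}[$\RCA$]\label{thm:local}
Let $m\rhd n$. Then $\Sh(m,n)$ holds if and only if $(m,n)$ is not exceptional or $\Orb(n)$ holds.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:positive}. For the other, suppose that $(m,n)$ is exceptional and $\Orb(n)$ fails. By Lemma~\ref{lem:orb}(i) we have $n>16$, so $n=4r$ for a power of two $r\ge8$. Since $n\le8(r-2)$, three applications of the same lemma show that $\Orb(r-2)$ fails. Proposition~\ref{prop:remove} gives a map $f$ with a $3r$-cycle and no $n$-cycle.

It remains to see that $f$ has an $m$-cycle. As $n$ divides $4m$, the number $m$ is a multiple of $r$. So $m=3r$ or $3r\rhd m$. In the first case we are done. In the second, the pair $(3r,m)$ is not exceptional: if $m$ is a power of two, then $m\rhd4r$ gives $m\ge8r$, so $m$ does not divide $12r$. Hence $f$ has an $m$-cycle by Theorem~\ref{thm:positive}.
\end{proof}

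\begin{theorem}\label{thm:main}
The following are equivalent over $\RCA$.
\begin{enumerate}
\item $\WKL\vee\IS$.
\item $\forall n\,\Orb(n)$.
\item Sharkovsky's theorem.
\item For every $k$, every map $f\colon[0,1]\to[0,1]$ of bounded variation that has a $2^{k+1}$-cycle has a $2^k$-cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
1 $\Rightarrow$ 2 is Lemma~\ref{lem:orb}(iii), and 2 $\Rightarrow$ 3 follows from Theorem~\ref{thm:positive}. Statement 4 is a special case of 3.

For $\neg$1 $\Rightarrow$ $\neg$4, take the system given by Proposition~\ref{prop:noorbit}. Append identity maps until its length is $r-2$ for some power of two $r\ge4$. By Proposition~\ref{prop:remove} there is a map $f$ of bounded variation with a $3r$-cycle and no $4r$-cycle. The pair $(3r,8r)$ is not exceptional, so $f$ has an $8r$-cycle by Theorem~\ref{thm:positive}.
\end{proof}

\begin{corollary}
Sharkovsky's theorem holds in every $\omega$-model of $\RCA$, but is not provable in $\RCA$. Over $\RCA$ it implies neither $\WKL$ nor $\IS$.
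\end{corollary}

\begin{proof}
Every $\omega$-model satisfies $\IS$. This includes the model of computable sets, in which $\WKL$ fails.

There is a countable first-order model $M$ of $\mathrm I\Sigma_1$ in which $\mathrm I\Sigma_2$ fails \cite[Chapter IV]{HP}. Together with its $\Delta_1$-definable sets, $M$ is a model of $\RCA$ \cite[Section IX.1]{Simpson}. In this model $\WKL$ fails as well, because the usual infinite computable tree has no computable path. So Sharkovsky's theorem fails there. By Harrington's theorem \cite[Section IX.2]{Simpson}, $M$ is also the first-order part of a model of $\WKLo$. In that model Sharkovsky's theorem holds and $\IS$ fails.
\end{proof}

\begin{remark}
In statement 4 of Theorem~\ref{thm:main}, bounded variation cannot be replaced by a Lipschitz condition. Indeed, $\RCA$ proves Sharkovsky's theorem for every map with a modulus of uniform continuity. For such a map, the system in the proof of Theorem~\ref{thm:positive} has a common modulus. Iterating this modulus by primitive recursion, one computes an orbit starting at any given point, and Lemma~\ref{lem:orb}(ii) applies.
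\end{remark}

\begin{remark}
The results also hold for maps from $\R$ to $\R$. The proof of Theorem~\ref{thm:positive} only evaluates $f$ between points of the given cycle. The map of Proposition~\ref{prop:remove} gains no cycles when it is extended by constants on both sides of $[0,1]$.
\end{remark}

\end{document}
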